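\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sys}{\mathbf{S}}
\newcommand{\Exc}{\mathbf{K}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Dependence on initial values on an open dense set]
{Differentially transcendental dependence on initial values for an open dense set of polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{algebraic differential equation, differentially algebraic function, Galois groupoid, Darboux polynomial. Mathematics Subject Classification: 34M15 (12H05, 32M25)}

\begin{abstract}
We prove that, outside a closed set of measure $0$ in the space of real polynomial systems of $m\geq2$ differential equations of degree $d\geq2$, the solutions satisfy no algebraic partial differential equation in any $m-1$ of the initial values, and there is no invariant algebraic hypersurface. Thus the systems with differentially algebraic dependence on initial values are nowhere dense, which answers a question of Katriel. The planar case of the statement on hypersurfaces answers a question of Fazoli and Santana.
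\end{abstract}

\maketitle

\section{Introduction}

This paper settles a problem left open by G. Katriel \cite{katriel} in his solution of a question of L.A. Rubel. An analytic function $f(z)$ is \emph{differentially algebraic} (DA) if there is a nontrivial polynomial relation between $z$, $f$ and finitely many derivatives of $f$. Rubel asked in \cite[Problem 31]{rubel} whether the solution of an algebraic initial value problem is always a DA function of the initial values.

Following \cite{katriel}, let $\Sys(m,d)$ be the vector space of systems
$$(P)\qquad y_i'=p_i(y_1,\dots,y_m),\quad i=1,\dots,m,$$
where the $p_i$ are real polynomials of degree at most $d$. We write $\Sys_\C(m,d)$ when complex coefficients are allowed. Let $y_i(r;x)$ be the solution with initial values $r=(r_1,\dots,r_m)$ at $x=0$. For real $P$ it is defined for $(x,r)$ in a connected open set $\Lambda(P)\subset\R^{m+1}$. A property is \emph{generic} if the set where it fails has measure $0$ and is of first category. Katriel proved that if $m,d\geq2$ and $P$ is generic, then for generic values of the frozen variables none of the functions
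$$f_{ij}(z)=y_i(r_1,\dots,r_{j-1},z,r_{j+1},\dots,r_m;x)$$
is DA. The exceptional set in such a theorem could be dense, and could even contain every system with rational coefficients. He therefore raised the following question.

\begin{quote}
\emph{Do the systems all of whose functions $f_{ij}$ are DA form a nowhere dense subset of $\Sys(m,d)$?}
\end{quote}

We show that they do. In fact, on an open dense set of systems the dependence on initial values is as transcendental as it can be.

\begin{theorem}\label{main}
Assume $m\geq2$ and $d\geq2$. There is a \textbf{closed} cone $\Exc\subset\Sys(m,d)$ of measure $0$ such that every $P\notin\Exc$ has the following properties.

\noindent (a) For generic $r$, the functions $y_1(r;\cdot),\dots,y_m(r;\cdot)$ are algebraically independent over $\C$. Whenever they are, and $p_l(r)\neq0$, all the functions
$$x\mapsto\frac{\p^{|\alpha|}y_i}{\p r^\alpha}(r;x),\qquad 1\leq i\leq m,\quad\alpha\in\mathbb N^m,\quad\alpha_l=0,$$
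are algebraically independent over $\C$.

\noindent (b) For generic $(x,r)\in\Lambda(P)$ and every $l$, if $x$ and $r_l$ are frozen, then $y_1,\dots,y_m$ jointly satisfy no algebraic partial differential equation in the other $m-1$ initial values. Likewise, for every $j$, the functions $f_{1j},\dots,f_{mj}$ jointly satisfy no algebraic differential equation. In particular none of them is DA.

\noindent (c) $P$ has no invariant algebraic hypersurface in $\C^m$.

Properties (a) and (c) also hold outside a closed subset of measure $0$ of $\Sys_\C(m,d)$.
\end{theorem}

\begin{corollary}\label{cor}
Assume $m,d\geq2$. The systems for which all the $f_{ij}$ are DA are nowhere dense in $\Sys(m,d)$. Among the systems with integer coefficients of absolute value at most $H$, the proportion having properties (a)--(c) tends to $1$ as $H\to\infty$.
\end{corollary}

The theorem bears on two other lines of work.

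\noindent (i) The differential relations satisfied by a flow are the subject of the nonlinear Galois theory of Umemura \cite{umemura} and Malgrange \cite{malgrange}. In that language (see \cite{cd}), part (a) says that the Galois groupoid of $P$ consists of \emph{all} transformations which preserve the vector field. The specialization theorem of Casale and Davy \cite{cd}, and the results of Pereira \cite{pereira} and Jaoui \cite{jaoui} on the first variational equation of a generic system, hold outside a countable union of algebraic sets. They give no open set.

\noindent (ii) Part (c) belongs to the circle of Jouanolou's theorem \cite{jouanolou}. An open dense set of \emph{complex} foliations of projective space has no invariant algebraic \emph{curve} \cite{lns}. Invariant varieties of higher dimension were excluded by Coutinho and Pereira \cite{cp} outside a countable union of algebraic sets, and the degree bounds for hypersurfaces in \cite{klpw} assume arithmetic conditions on eigenvalues, which are not open. For real systems even the planar case was open: Fazoli and Santana ask in \cite[Problem 3]{fs} whether an open dense set of real planar systems has no invariant algebraic curve. By (c) the answer is yes.

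\vspace{0.3cm}
We add some remarks on the sharpness of theorem \ref{main}.

\noindent (i) As noted in \cite{katriel}, the dependence on initial values is DA if $m=1$ or $d\leq1$.

\noindent (ii) One initial value has to be frozen in (a) and (b), because every system satisfies $\sum_jp_j(r)\,\p y_i/\p r_j=p_i(y)$.

\noindent (iii) In an arbitrary family of systems, ``generic'' cannot be improved to ``open and dense''. For instance, $y_1'=y_1$, $y_2'=\lambda y_2$ has a rational first integral exactly when $\lambda\in\Q$. We do not know whether $\Exc$ can be taken to be algebraic, nor whether (c) extends to invariant varieties of every positive dimension less than $m$.

\vspace{0.3cm}
In section \ref{degree} we prove a locally uniform degree bound for $m\geq3$, which is the source of openness. In section \ref{free} we express (a) in terms of first integrals to which this bound applies. In section \ref{const} we construct one system with property (a). Section \ref{plane} treats $m=2$ by a different method, and section \ref{proof} completes the proof.

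From now on we work over $\C$. We write $v=\sum p_i\,\p/\p y_i$ for the vector field of $P$, $\Phi_t$ for the local flow of the field under discussion, and $E$ for the radial vector field. A \emph{first integral} of a polynomial vector field is understood to be rational and nonconstant.

\section{The Degree Lemma}\label{degree}

The invariant hypersurfaces of $v$ are the zero sets of its \emph{Darboux polynomials}, that is, of the nonconstant polynomials $f$ with $vf=\kappa f$ for some polynomial $\kappa$. In this section we bound the degree of such $f$, and of vector-valued analogues. Solutions of unbounded degree would produce a plurisubharmonic (psh) function which behaves like $\log|f|/\deg f$, and we exclude such functions by a residue computation. Residue obstructions to invariant currents of dimension one were used by Brunella \cite{brunella}.

We need two classical facts.

\noindent (i) Let $\varphi\not\equiv-\infty$ be psh on $\C^n$ and of \emph{logarithmic growth}, that is, $\varphi\leq\log^+\|y\|+C$. For $c>0$, the set where its Lelong number is at least $c$ is a proper algebraic subset. This is Siu's theorem \cite{siu} on $\mathbb P^n$.

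\noindent (ii) Let $X$ be a vector field of degree $d$ on $\C^m$ whose zeros are simple and whose part of degree $d$ vanishes only at $0$. Then $X$ has $d^m$ zeros, no nonzero polynomial of degree less than $d$ vanishes at all of them (M. Noether), and
\begin{equation}\label{ej}
\sum_{X(q)=0}\frac{R(q)}{\det DX(q)}=0\qquad\text{if }\deg R<m(d-1).
\end{equation}
This is the Euler--Jacobi formula; see \cite[Chapter 5]{gh}.

\vspace{0.3cm}
Let $q$ be a zero of a polynomial vector field $X$ on $\C^n$. We call $q$ a \emph{node} if the eigenvalues of $DX(q)$ are nonzero and are positive multiples of one another. We call $q$ \emph{strongly isolated} if these eigenvalues are linearly independent over $\Q$ and $q$ lies on no irreducible invariant subvariety $Y$ with $0<\dim Y<n$. A point of a vector space defined over $\Q$ is \emph{transcendental} if its coordinates are algebraically independent over $\Q$. Part (a) of the next lemma is a variant of results in \cite{cp,jaoui}.

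\begin{lemma}\label{generic}
Let $n\geq2$, and let $\mathcal V$ be a finite dimensional space of polynomial vector fields on $\C^n$ which is defined over $\Q$ and contains all fields of degree at most $2$.

\noindent (a) Every zero of a transcendental $X\in\mathcal V$ is strongly isolated.

\noindent (b) For almost every real $X\in\mathcal V$, all nodes of $X$ are real points. Almost every complex $X\in\mathcal V$ has no node.
\end{lemma}

\begin{proof}
(a) Let $\mathcal I$ be the variety of $(X,q,\lambda,e)$ with $X(q)=0$, $e\neq0$ and $DX(q)e=\lambda e$. It is an affine bundle over the space of triples $(q,\lambda,e)$, so it is irreducible of dimension $\dim\mathcal V+1$. If $X$ is transcendental and $e$ is suitably scaled, such a quadruple has transcendence degree $\dim\mathcal V+1$. It therefore lies on no proper subvariety of $\mathcal I$ defined over $\Q$. Since every matrix occurs as $DX(q)$ somewhere on $\mathcal I$, the eigenvalues at $q$ are linearly independent over $\Q$.

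Wherever none of $2\lambda,3\lambda,\dots$ is an eigenvalue, there is a unique formal curve $\sigma(s)=q+es+\cdots$ with $\lambda s\sigma'=X(\sigma)$. Its coefficients are rational functions on $\mathcal I$, defined over $\Q$ and regular at such points. For the field
$$y_1\p_1+\sum_{j\geq2}c_jy_1(1+y_j)\p_j$$
with $q=0$ and $\lambda=1$, we get $\sigma=(s,e^{c_2s}-1,\dots,e^{c_ns}-1)$. These components are algebraically independent if the $c_j$ are linearly independent over $\Q$. Linear independence of finitely many monomials in $\sigma$ is expressed by the nonvanishing of a minor, so it also holds at our quadruple. Thus each of the $n$ curves $\sigma$ at $q$ is Zariski dense.

There are formal coordinates $z$ at $q$ in which $X=\sum\lambda_iz_i\p_i$, and these curves are the axes. The monomials in $z$ are eigenvectors of $X$ with distinct eigenvalues. Hence the ideal in $\C[[z]]$ of an invariant subvariety $Y\ni q$ is generated by monomials. If $\dim_qY>0$, then for some $i$ this ideal contains no power of $z_i$. So $Y$ contains an axis, and $Y=\C^n$.

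(b) By (a) we need only consider simple zeros, which depend analytically on $X$. At a node the number $\vartheta=(\tr DX(q))^n/\det DX(q)$ is real. It suffices to show that, for $q$ not real, $\vartheta$ does not stay real under all small real perturbations of $X$. After a real affine change of coordinates, $q=(\sqrt{-1},0,\dots,0)$. Adding $\sum_{j\geq2}y_j(b_j+y_1c_j)$ to $X$, with $b_j,c_j\in\R^n$, keeps $q$ a zero and changes all columns of $DX(q)$ but the first by arbitrary complex vectors. As a rational function of these columns $\vartheta$ has a pole, so it is not constant, and is not real on any open set. In the complex case all of $DX(q)$ can be varied, for any $q$.
\end{proof}

\begin{lemma}\label{node}
Let $q$ be a strongly isolated zero of a polynomial vector field $X$ on $\C^n$. Let $\varphi\not\equiv-\infty$ be psh of logarithmic growth, and assume that $2X\varphi=\kappa$ as distributions, where $\kappa$ is a polynomial. If $\kappa(q)\neq0$, then every eigenvalue of $DX(q)$ is a positive multiple of $\kappa(q)$.
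\end{lemma}

\begin{proof}
In a flow box, $\varphi-\operatorname{Re}\int\kappa\,dt$ is psh and is annihilated by $\p_t$ and $\p_{\bar t}$. Hence, along nonconstant trajectories,
\begin{equation}\label{flow}
\varphi(\Phi_ty)=\varphi(y)+\operatorname{Re}\int_0^t\kappa(\Phi_sy)\,ds .
\end{equation}
In particular the Lelong number of $\varphi$ is constant along trajectories.

Suppose that an eigenvalue $\lambda$ is not a positive multiple of $\kappa(q)$. Choose $\theta$ with $|\theta|=1$ and $\operatorname{Re}\theta\kappa(q)<0<\operatorname{Re}\theta\lambda$. Choose a ball $B$ of radius $2\delta$ about $q$ on which $\operatorname{Re}\theta\kappa\leq-\epsilon<0$, and let $L$ be a Lipschitz constant for $X$ on $B$. By the unstable manifold theorem there is a point $a\neq q$ such that $\Phi_{-\theta s}a$ stays at distance less than $\delta$ from $q$ for $s\geq0$ and tends to $q$. If $\|y-a\|\leq\delta e^{-Ls}$, then $\Phi_{-\theta s'}y\in B$ for $0\leq s'\leq s$, and (\ref{flow}) gives
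$$\varphi(y)\leq\sup_B\varphi-\epsilon s .$$
So the Lelong number of $\varphi$ is at least $\epsilon/L$ at $a$, and hence on the trajectory of $a$. By fact (i), the Zariski closure of this trajectory is a proper subvariety. It is irreducible, invariant, of positive dimension, and contains $q$. This is a contradiction.
\end{proof}

Assume now that $m\geq3$. Let $\hat v=\sum\hat p_i\,\p/\p y_i$ be the part of $v$ of degree $d$. In the coordinates $u_i=y_i/y_m$ $(i<m)$ and $y_m$ we have
\begin{equation}\label{top}
\hat v=y_m^{d-1}\Big(v_\infty+\mu(u)\,y_m\frac{\p}{\p y_m}\Big),
\end{equation}
where $\mu(u)=\hat p_m(u,1)$ and $v_\infty=\sum_{i<m}(\hat p_i(u,1)-u_i\mu(u))\,\p/\p u_i$. The map $P\mapsto v_\infty$ is linear and defined over $\Q$, and its image contains all quadratic fields on $\C^{m-1}$. So lemma \ref{generic} applies both to $v$ and to $v_\infty$.

Call $P$ \emph{typical} if it is transcendental and one of the following holds: $v$ and $v_\infty$ have no nodes, or $P$ is real and all nodes of $v$ and $v_\infty$ are real. Almost every element of $\Sys(m,d)$, and of $\Sys_\C(m,d)$, is typical. For transcendental $P$, the field $\hat v$ vanishes only at $0$ and has no invariant line through $0$ inside $\{y_m=0\}$. Indeed these are Zariski open conditions over $\Q$, and $\sum y_i^d\p_i$ satisfies them after a linear change of coordinates.

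\begin{lemma}[Degree Lemma]\label{bound}
Let $m\geq3$, let $P_0$ be typical, and let $s$ and $M$ be given. There are a number $N$ and a neighborhood $\mathcal U$ of $P_0$ in $\Sys_\C(m,d)$ with the following property. Let $P\in\mathcal U$, let $A$ be an $s\times s$ matrix of polynomials of degree at most $d-1$ with coefficients bounded by $M$, and let $\kappa$ be a polynomial. Then every nonzero solution $f\in\C[y]^s$ of
\begin{equation}\label{darboux}
vf+Af=\kappa f
\end{equation}
has degree at most $N$.
\end{lemma}

\begin{proof}
Otherwise there are systems $P_j\to P_0$, with fields $v^j$, and solutions $(A_j,\kappa_j,f_j)$ with $N_j=\deg f_j\to\infty$. Necessarily $\deg\kappa_j\leq d-1$. In the rest of the proof $v$ is the field of $P_0$.

Scale $f_j$ so that $\varphi_j=N_j^{-1}\log\|f_j\|$ has supremum $0$ on the unit ball. Then $\varphi_j\leq\log^+\|y\|$, and a subsequence converges in $L^1_{loc}$ to a psh function $\varphi\not\equiv-\infty$ of logarithmic growth. By (\ref{darboux}),
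$$2v^j\varphi_j=\frac{\kappa_j}{N_j}-\frac{\langle A_jf_j,f_j\rangle}{N_j\|f_j\|^2}.$$
This holds in the sense of distributions, as one sees by differentiating $\log(\|f_j\|^2+\epsilon)$ and letting $\epsilon\to0$. The last term tends to $0$ locally uniformly. So $\kappa_j/N_j$ converges as a distribution, and its limit is a polynomial $\kappa$ of degree at most $d-1$ with $2v\varphi=\kappa$.

The terms of degree $N_j+d-1$ in (\ref{darboux}) form an equation of the same kind for the leading homogeneous part of $f_j$. Passing to a further subsequence, we obtain in the same way a psh function $\psi\not\equiv-\infty$ with
$$\psi(cy)=\psi(y)+\log|c|,\qquad 2\hat v\psi=\hat\kappa,$$
where $\hat\kappa$ is the part of $\kappa$ of degree $d-1$.

\emph{We first show that $\kappa=0$.} By (\ref{ej}),
$$\sum_{v(q)=0}\frac{\kappa(q)^{m-2}}{\det Dv(q)}=0 .$$
Since $m\geq3$, the zeros with $\kappa(q)=0$ contribute nothing. If $\kappa(q)\neq0$, then by lemma \ref{node} the eigenvalues at $q$ are $c_i\kappa(q)$ with $c_i>0$. So $q$ is a node, and therefore $P_0$ and $q$ are real. The trace of $Dv(q)$ is then real, hence so is $\kappa(q)$, and the contribution of $q$ is
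$$\frac1{\kappa(q)^2\,c_1\cdots c_m}>0 .$$
It follows that $\kappa$ vanishes at every zero of $v$. By fact (ii), $\kappa=0$.

\emph{We now obtain a contradiction at infinity.} We have $\hat v\psi=0$. Write $\psi=\chi(u)+\log|y_m|$, where $\chi(u)=\psi(u,1)$ is psh of logarithmic growth. By (\ref{top}), $2v_\infty\chi=-\mu$. The zeros of $\hat v-E$ other than the origin are the points with
$$v_\infty(u)=0,\qquad y_m^{d-1}\mu(u)=1 .$$
By lemma \ref{node}, at such a point all eigenvalues of $Dv_\infty(u)/\mu(u)$ are negative. Thus $u$ is a node, so $P_0$, $u$ and $\mu(u)$ are real. By (\ref{top}), the Jacobian determinant of $\hat v-E$ at this point is $(d-1)\det(Dv_\infty(u)/\mu(u))$, which has the sign $(-1)^{m-1}$.

Apply (\ref{ej}) to $X=\hat v-E$ and $R=y_m^{2(d-1)}$, as we may since $m\geq3$. At the origin $R=0$, and at each of the other $d^m-1$ zeros $R=\mu(u)^{-2}>0$. So the sum in (\ref{ej}) is not zero, a contradiction.
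\end{proof}

\section{Free systems}\label{free}

Put $n=m-1$. Let $J_k$ be the space of $k$-jets at $0$ of maps $\gamma:\C^n\to\C^m$, with coordinates $y_{i,\alpha}=\p^\alpha\gamma_i(0)$, $|\alpha|\leq k$. We give $y_{i,\alpha}$ the \emph{weight} $|\alpha|$. The flow acts on jets by composition. Its generator is the polynomial vector field $v_k$ given by $v_ky_{i,\alpha}=D^\alpha p_i$, where $D_1,\dots,D_n$ are the total derivatives. We call $P$ \emph{free} if no $v_k$ has a first integral.

The field $v_k$ preserves weights. Write a polynomial of weight at most $e$ as the vector $f$ of its coefficients in $\C[y]$. Then $v_k$ acts by
\begin{equation}\label{matrix}
f\mapsto vf+Af .
\end{equation}
The entries of $A$ are fixed linear combinations of derivatives of positive order of the $p_i$. So they have degree at most $d-1$ and depend linearly on $P$.

Let $W_{k,D}$ be the Wronskian, with respect to the derivation $v_k$, of the monomials of degree at most $D$ on $J_k$ (compare \cite{extactic}). Let $Z_{k,D}\subset\Sys_\C(m,d)$ be the set of systems with $W_{k,D}\equiv0$. It is algebraic and defined over $\Q$. A Wronskian vanishes exactly when its entries are linearly dependent over the constants of the derivation. We conclude:

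\begin{lemma}\label{wronskian}
A free system lies in no $Z_{k,D}$. If $v_k$ has a first integral whose numerator and denominator have degree at most $D$, then $P\in Z_{k,D}$.
\end{lemma}

For $k\geq1$, call a jet a \emph{frame} if $\Delta=\det(v,\p_1\gamma,\dots,\p_n\gamma)\neq0$ at $0$. Equivalently, a frame is the $k$-jet of a flow box $(t,h)\mapsto\Phi_t(\gamma(h))$. Let $\Gamma_k$ be the connected algebraic group of $k$-jets of invertible maps
\begin{equation}\label{group}
(t,h)\mapsto(t+a(h),b(h)),\qquad a(0)=0,\quad b(0)=0 .
\end{equation}
It acts on flow boxes from the right, and this action commutes with $v_k$. The frames form a principal $\Gamma_k$-bundle $J_k^*$ over $\{v\neq0\}$. A coordinate hyperplane gives a rational section of it.

Suppose that $v$ has no first integral. Then $v_k$ defines a linear differential equation, with matrix in $\Lie\Gamma_k$, over the differential field $(\C(y),v)$, whose field of constants is $\C$. Picard--Vessiot theory \cite[Chapters 1 and 2]{ps} provides a closed subgroup $G_k\subset\Gamma_k$, the Galois group, unique up to conjugacy. It also provides an equivariant rational map
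$$F:J_k^*\to G_k\backslash\Gamma_k$$
which is constant along $v_k$, and the following statements.

\noindent (G1) $G_k=\Gamma_k$ if and only if $v_k$ has no first integral. In this case no proper invariant subvariety of $J_k^*$ projects dominantly to $\C^m$.

\noindent (G2) $G_{k+1}$ projects onto a conjugate of $G_k$.

\noindent (G3) For a representation $V$ of $\Gamma_k$, the flow-invariant rational subbundles of the associated vector bundle correspond to the $G_k$-submodules of $V$.

\vspace{0.3cm}
The Lie algebra of $\Gamma_k$ consists of jets of fields $a(h)\p_t+b$, where $b$ is a vector field in the variables $h$. Let $E=\sum h_i\p_{h_i}$. The eigenvalues of $\operatorname{ad}E$ grade this algebra: an element has \emph{order} $j$ if $a$ is homogeneous of degree $j$ and $b$ of degree $j+1$. The part of order $0$ is $\mathfrak{gl}_n$, and the parts of positive order span a nilpotent ideal $\mathfrak u$. For $a$ and $g$ homogeneous of degree $j$, and $b$ of order $j$,
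\begin{equation}\label{brackets}
\begin{gathered}
{}[h_iE,a\p_t]=jh_ia\p_t,\qquad [h_iE,gE]=(j-1)h_igE,\\
[h_iE,b]=jh_ib-b(h_i)E .
\end{gathered}
\end{equation}

The next lemma reduces freeness to a question about first integrals of bounded weight. The use of Jordan's theorem for such bounds is familiar from the linear theory \cite{singer}.

\begin{lemma}\label{three}
There is a number $e=e(m)$ such that, if $P$ is not free, then $v_3$ has a first integral whose numerator and denominator have weight at most $e$.
\end{lemma}

\begin{proof}
We may assume that $v$ has no first integral. By (\ref{brackets}), the kernel of $\Lie\Gamma_k\to\Lie\Gamma_3$ lies in $[\mathfrak u,\mathfrak u]$ for $k\geq3$. If $G_3=\Gamma_3$, then by (G2) the algebra $\mathfrak u\cap\Lie G_k$ maps onto $\mathfrak u/[\mathfrak u,\mathfrak u]$, and so equals $\mathfrak u$. Then $G_k=\Gamma_k$ for all $k$ and $P$ is free. Hence $G=G_3$ is a proper subgroup of $\Gamma=\Gamma_3$.

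Suppose first that the character $\det Db(0)$ has finite order $N$ on $G$. Its $N$th power, composed with $F$, is a first integral of the form $\Delta^NR(y)$. Since total derivatives commute with the flow,
$$N\frac{D_1\Delta}{\Delta}+\frac{D_1R}{R}$$
is a first integral too. Its numerator and denominator have weights $n+1$ and $n$.

Suppose now that this character has infinite image on $G$. We claim that $G$ fixes a line $\ell$ not fixed by $\Gamma$, in a representation $V$ taken from a finite list depending only on $m$. If $\Lie G$ is not an ideal, take the top exterior power of $\Lie G$ in the exterior algebra of $\Lie\Gamma$. If it is an ideal, its image in $\mathfrak{gl}_n$ is an ideal not contained in $\mathfrak{sl}_n$, and so contains $E$. Then $\mathfrak u\subset\Lie G$. As $G\neq\Gamma$, it follows that $n\geq2$ and that $G$ has finite image in $PGL_n$. By Jordan's theorem this image has an abelian subgroup of bounded index, so its irreducible representations have bounded dimension. Therefore $G$ has a proper nonzero invariant subspace in a fixed, sufficiently large, irreducible representation of $PGL_n$. Its top exterior power is the required line.

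Compose $F$ with $Gg\mapsto g^{-1}\ell$. We obtain a nonconstant map $J_3^*\to\mathbb P(V)$ which is constant along $v_3$. Use the rational section to write a frame as a pair $(y,g)$. Then this map has the form $g^{-1}\ell(y)$, with $\ell(y)$ rational in $y$. The coordinates of $g$ are polynomials of weight at most $3$ with coefficients in $\C(y)$. So a ratio of two homogeneous coordinates is a first integral of bounded weight.
\end{proof}

\section{Construction of a free system}\label{const}

Pereira \cite{pereira} and Jaoui \cite{jaoui} used strongly isolated zeros to study the first variational equation. We use two such zeros to control the variational equations of all orders.

\begin{theorem}\label{criterion}
Let $m\geq2$. Suppose that $v$ has two strongly isolated zeros at which it is analytically linearizable, and at which $\dv v$ takes different values. Then $P$ is free.
\end{theorem}

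\begin{proof}
Let $q$ be one of the two zeros. If $v$ had a first integral, some member of the corresponding pencil of invariant hypersurfaces would pass through $q$. So there is none, and $G=G_3\subset\Gamma=\Gamma_3$ and $F$ are defined. By lemma \ref{three} and (G1), it is enough to prove that $G=\Gamma$.

The set where $F$ is not regular is invariant under $\Gamma$ and under the flow, so it lies over a proper invariant algebraic subset of $\C^m$. Hence $F$ is regular over a punctured ball about $q$. We take coordinates there in which $v=\sum\lambda_iz_i\p_i$.

Call a local holomorphic vector field a \emph{symmetry} if it commutes with $v$ and its flow, acting on frames, preserves $F$. Linear combinations and analytic continuations of symmetries are symmetries. If a symmetry vanishes at the base point of a frame $s$, then its jet, read in $s$, lies in the Lie algebra of the stabilizer of $F(s)$.

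\emph{Step 1: the fields $z_i\p_i$ are symmetries.} In the jet coordinates $z_{i,\alpha}$ the field $v_3$ is diagonal, with eigenvalue $\lambda_i$ on $z_{i,\alpha}$. Write a first integral of $v_3$ as a quotient $R/S$ of coprime formal power series in these coordinates. Then $v_3R=\kappa R$ and $v_3S=\kappa S$ for a series $\kappa$. No nonconstant monomial has eigenvalue $0$, so $\kappa-\kappa(0)=v_3U$ for a series $U$. After multiplying $R$ and $S$ by $e^{-U}$ we may assume that $\kappa$ is constant. The $\lambda_i$ are independent over $\Q$. Hence, for each $i$, all monomials of $R$ and $S$ have the same total degree in the variables $z_{i,\alpha}$. Thus $R/S$ is invariant under $z_i\p_i$, and so is $F$.

Near a point $z\neq0$ of the $z_1$-axis we use the flow box coordinates
$$t=\lambda_1^{-1}\log z_1,\qquad h_j=z_jz_1^{-\lambda_j/\lambda_1}\quad(2\leq j\leq m),$$
in which that point is $(t_0,0)$. Let $s(h)$ be the frame obtained by centering these coordinates at $(t_0,h)$. Conjugating $G$, we may assume that it is the stabilizer of $F(s(0))$. Since $z_j\p_j=h_j\p_{h_j}$, the group $G$ contains the diagonal torus of $GL_n$. In particular $\Lie G$ is graded.

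\emph{Step 2: $G$ contains $GL_n$.} A proper subalgebra of $\mathfrak{gl}_n$ containing the diagonal matrices preserves a proper nonzero coordinate subspace $V$. So if the claim fails, the identity component of $G$ preserves $\C\p_t\oplus V$. The punctured ball is simply connected, so over it the $G$-subbundle of $J_3^*$ defined by $F$ reduces to this component. We obtain a holomorphic distribution on the punctured ball, of rank $\rho$ with $1<\rho<m$, which contains $v$ and is invariant under all $z_i\p_i$.

Off the coordinate hyperplanes this distribution is constant in the basis $z_i\p_i$. So its Pl\"ucker coordinates are $c_I\prod_{i\in I}z_i$, where $|I|=\rho$ and $c_I\in\C$. Let $S$ be the intersection of the sets $I$ with $c_I\neq0$. At a nonzero point of the $z_i$-axis the distribution is holomorphic, so one of the nonzero Pl\"ucker coordinates divides all the others there. This means that $I\setminus\{i\}\subset S$ for some $I$ with $c_I\neq0$. As $\rho>1$, the set $S$ is not empty. Taking $i\in S$ we get $I=S$. Then the distribution is spanned by the $\p_j$ with $j\in S$, and does not contain $v$. This contradiction proves the claim.

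\emph{Step 3: the fields $\p_{h_j}$ are symmetries.} Choose a graded complement of $\Lie G$. By step 2 it lies in $\mathfrak u$. For small $h$ write $F(s(h))=G\exp\sum_{j\geq1}\nu_j(h)$, where $\nu_j(h)$ lies in this complement and has order $j$. For $0<c\leq1$ the homothety $\delta_c:h\mapsto ch$ preserves $F$, and it carries $s(h)$ to $s(ch)\delta_c$. So $F(s(h))=F(s(ch))\delta_c$, which gives $\nu_j(h)=c^j\nu_j(ch)$. Letting $c\to0$ we find $\nu_j=0$. Thus $F(s(h))$ is constant, which is the claim.

\emph{Step 4: $G=\Gamma$.} We have shown that $\p_{h_2}=z_1^{\lambda_2/\lambda_1}\p_2$ is a symmetry. Exchanging the first two axes and continuing analytically, we see that $z_2^{\omega}\p_1$ is one as well, where $\omega=\lambda_1/\lambda_2\notin\Q$. Up to a constant factor this field is
$$\xi=h_2^{\omega}\Big(\p_t-\sum_{j\geq2}\lambda_jh_j\p_{h_j}\Big).$$
Expand $\xi$ in powers of $\eta=h-h^0$, where $h^0$ is small and has no zero coordinate. The constant term is a symmetry, and $F(s(h^0))=F(s(0))$. So the components $\xi_1,\xi_2$ of orders $1$ and $2$ belong to $\Lie G$. From here on, elements of $\Lie\Gamma$ are written in the variables $\eta$.

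Put $\tau=\sum\lambda_i=\dv v(q)\neq0$. Direct computation shows that $\xi_1$ lies in
$$M_\tau=\{a\p_t+b\text{ of order }1\ :\ \tau a+\dv b=0\}.$$
As a $GL_n$-module, $M_\tau$ is isomorphic to the space of quadratic fields $b$. Recall that the homogeneous fields of a given positive order are the direct sum of two nonisomorphic irreducible modules: the multiples of $E$, and the fields of divergence $0$. The second is absent when $n=1$. Now $\xi_1$ has $a\neq0$, hence $\dv b\neq0$. If $n\geq2$ it contains a term $\eta_2^2\p_{\eta_3}$, so $b$ is not a multiple of $E$. Therefore $M_\tau\subset\Lie G$.

Consider the image of $\mathfrak u\cap\Lie G$ in the quotient of $\mathfrak u$ by the terms of order at least $2$. It is a $GL_n$-submodule, so it does not change when $G$ is conjugated. The second zero shows that it also contains $M_{\tau'}$ with $\tau'\neq\tau$. Hence $\Lie G$ contains all elements of order $1$. By (\ref{brackets}) it contains all $a\p_t$ in $\Lie\Gamma$.

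It remains to obtain the cubic fields $b$. If $n=1$, they are provided by $\xi_2$. If $n\geq2$, they are generated under $GL_n$ by $[\eta_2^2\p_{\eta_3},\eta_3^2\p_{\eta_2}]$, which is nonzero and has divergence $0$, and by $[\eta_2E,\eta_3^2\p_{\eta_2}]$, which has divergence $-(n+1)\eta_3^2$. Thus $G=\Gamma$.
\end{proof}

\begin{corollary}\label{transc}
If $m,d\geq2$, every transcendental $P\in\Sys_\C(m,d)$ is free.
\end{corollary}

\begin{proof}
Take a transcendental system close to $y_i'=y_i^2-y_i$. It has a zero near $(0,\dots,0)$ with eigenvalues near $-1$, and a zero near $(1,\dots,1)$ with eigenvalues near $1$. Both are strongly isolated by lemma \ref{generic}, and analytically linearizable by Poincar\'e's theorem. By theorem \ref{criterion} this system is free. So each $Z_{k,D}$ is a proper algebraic subset defined over $\Q$, and contains no transcendental system. Now apply lemma \ref{wronskian}.
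\end{proof}

\section{Planar systems}\label{plane}

The proof of the Degree Lemma requires $m\geq3$. When $m=2$ we use the holonomy of the line at infinity $L$, in the spirit of \cite{mrs,cw}. It depends holomorphically on $P$, and this lets us transfer information from convenient complex systems to real ones.

In the coordinates $w=1/y_1$, $u=y_2/y_1$ we have
$$v=w^{1-d}(B\p_u-wA\p_w),\qquad A=w^dp_1,\quad B=w^d(p_2-up_1),$$
where $A$ and $B$ are polynomials in $u,w$. Let $\Sigma\subset\Sys_\C(2,d)$ be the Zariski open set where $B(u,0)$ has $d+1$ distinct nonzero roots $u_0,\dots,u_d$. Let $\tilde\Sigma$ be its universal cover. Call a subset of $\Sigma$ \emph{thin} if its preimage lies in a proper analytic subset of $\tilde\Sigma$.

For $P\in\Sigma$, the set $L^*=L\setminus\{u_0,\dots,u_d\}$ is a leaf of the foliation defined by $v$. We take $u=w=0$ as its base point. Near this point define holomorphic functions $t,h$ by $vt=1$ and $vh=0$, with $t=0$ and $h=w$ on the line $u=0$. Both vanish on $L$, and off $L$ they are flow box coordinates. Analytic continuation along a loop $c$ in $L^*$ replaces $(t,h)$ by
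$$g_c(t,h)=(t+a_c(h),b_c(h)),$$
a map of the form (\ref{group}). The $g_c$ form the \emph{holonomy group}. Their Taylor coefficients are holomorphic functions on $\tilde\Sigma$.

Call $P\in\Sigma$ \emph{good} if it is free, has no invariant algebraic curve in $\C^2$, and none of the numbers $\rho_i=-A(u_i,0)/B_u(u_i,0)$ is real. Almost every $P\in\Sigma$ is good. For the first condition this is corollary \ref{transc}. For the second it is classical; see \cite[Section 25]{iy} and \cite{fs}. For the third, the $\rho_i$ are not constant, since adding $cy_1^{d-1}E$ to $v$ adds $c$ to $A$ and does not change $B$.

Let $P$ be good. By Poincar\'e's theorem there are coordinates $(U,W)$ at $u_i$ in which $L=\{W=0\}$ and $v$ is a unit times $W^{1-d}(U\p_U+\rho_iW\p_W)$. The numbers $j+\rho_il$, for nonzero $(j,l)\in\mathbb N^2$, are bounded away from $0$. So for every polynomial $\kappa(y)$ of degree at most $d-1$ we can solve, near $u_i$,
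\begin{equation}\label{local}
vR=\kappa,\qquad R=\text{holomorphic}+\text{constant}\cdot\log U .
\end{equation}
For $\kappa=1$ we get a holomorphic solution $T$ which vanishes on $L$. Put $H=WU^{-\rho_i}$, and continue $T,H$ along a path to the base point. They are related to $(t,h)$ by a map of the form (\ref{group}), and we call them the \emph{coordinates attached to $u_i$}. In these coordinates the corresponding loop $c_i$ around $u_i$ acts by
$$g_i(T,H)=(T,\mu_iH),\qquad|\mu_i|\neq1 .$$
We choose the paths so that the $c_i$ generate $\pi_1(L^*)$. The fields $\p_T$ and $\theta=H\p_H$ are dual to $dT$ and $dH/H$, so they are meromorphic at $u_i$.

We shall also use the fact that a function meromorphic in a connected neighborhood of $L$ is rational. Indeed it extends to $\mathbb P^2$ by the theorem of Hartogs and Levi.

\begin{lemma}\label{planefree}
The systems in $\Sigma$ which are not free form a thin set.
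\end{lemma}

\begin{proof}
If $c$ lies in the commutator subgroup of $\pi_1(L^*)$, then $b_c'(0)=1$. So $g_c=\exp X_c$ for a formal field $X_c=a(h)\p_t+b(h)\p_h$ whose terms have positive order. Its coefficients are holomorphic on $\tilde\Sigma$. Let $\mathfrak h$ be the Lie algebra generated by these $X_c$. By an \emph{equation of order $k$} we mean a relation
$$\sum_{j\leq k}\big(\alpha_ja^{(j)}+\beta_jb^{(j)}\big)=0,$$
with $\alpha_j,\beta_j\in\C((h))$ not all zero. We prove two claims.

\emph{Claim 1. If $P$ is not free, the elements of $\mathfrak h$ satisfy a common equation of order $3$.} By lemma \ref{three}, $v_3$ has a first integral. Express it in terms of the $3$-jets of $t$ and $h$ along a curve. The resulting nonconstant function $\tilde F$ does not involve $t$ itself. It is rational, because on the line $u=0$ all derivatives of $t$ and $h$ are rational in $h$. The first integral is single valued, so $\tilde F$ is invariant under all $g_c$, and in particular under $\exp(jX_c)$ for $j\in\mathbb Z$. After clearing denominators this is an identity of power series whose coefficients are polynomials in $j$. Differentiating in $j$, we see that the prolongation of $X_c$ annihilates $\tilde F$. So does the prolongation of every element of $\mathfrak h$.

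This is a linear relation between $a,b$ and their first three derivatives. It is not trivial, since at a jet with $h'\neq0$ the prolongations of all fields $a\p_t+b\p_h$ span the tangent space. Giving the jet variables other than $h$ general constant values, we obtain the required equation.

\emph{Claim 2. If $P$ is good, the elements of $\mathfrak h$ satisfy no common equation.} Use the coordinates attached to $u_0$. The $H$-adic closure $\bar{\mathfrak h}$ is invariant under the holonomy group. It is graded, because $g_0$ acts on terms of different orders with different eigenvalues. The group $\mathcal N=\exp\bar{\mathfrak h}$ contains all commutators of holonomy maps, so $gg_0g^{-1}\in\mathcal Ng_0$ for every holonomy map $g$. Since $\mu_0^j\neq1$ for $j\geq1$, each element of $\mathcal Ng_0$ can be conjugated to $g_0$ by an element of $\mathcal N$, one order at a time. The only maps (\ref{group}) commuting with $g_0$ are the maps $(T,H)\mapsto(T,cH)$. So $g$ is the product of such a map and an element of $\mathcal N$. Consequently
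$$\mathfrak a=\C\p_T+\C\theta+\bar{\mathfrak h}$$
is invariant under the holonomy group.

Fix $k$, and let $\mathcal A$ be the span over $\C((h))$ of the vectors $(a,b,\dots,a^{(k)},b^{(k)})$ coming from elements of $\mathfrak a$. It is invariant under holonomy. For any $i$, write fields as $f_1\p_T+f_2\theta$ in the coordinates attached to $u_i$, and describe their jets by $\theta^jf_1$, $\theta^jf_2$ $(j\leq k)$. Then $g_i$ acts simply by the substitution $H\mapsto\mu_iH$. The reduced echelon basis of $\mathcal A$ is unique, so it is fixed by this substitution and has constant entries.

In particular $\mathcal A$ is given by convergent equations. So near the base point it defines a meromorphic, flow-invariant subbundle of the bundle of $k$-jets of vector fields commuting with $v$. This subbundle continues along $L^*$, and is single valued by invariance under holonomy. It is meromorphic at each $u_i$, being defined there by constant equations with respect to the meromorphic fields $\p_T,\theta$. Hence it is rational.

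Since $P$ is free, (G3) shows that it corresponds to a $\Gamma_{k+1}$-submodule of the space $V$ of all fields $a\p_t+b\p_h$ modulo $h^{k+1}$. As $\theta\in\mathfrak a$ is transverse to $v$ off $L$, this submodule contains an element with $b(0)\neq0$. Being graded, it contains $\p_h$, and hence $[\p_h,\Lie\Gamma_{k+1}]=V$. As $k$ was arbitrary, $\mathfrak a$ satisfies no equation.

Now suppose that $\mathfrak h$, and hence $\bar{\mathfrak h}$, satisfied an equation $\mathcal L=0$. Compose $\mathcal L$ with a nonzero scalar differential operator which annihilates $\mathcal L(\p_T)$ and $\mathcal L(\theta)$. This gives an equation for $\mathfrak a$, a contradiction. Claim 2 follows.

By claim 2, at a point of $\tilde\Sigma$ over a good system we can choose eight elements, each an $X_c$ or an iterated bracket of the $X_c$, whose vectors $(a,b,\dots,a''',b''')$ have nonzero determinant. Some Taylor coefficient of this determinant is then a nonzero holomorphic function on $\tilde\Sigma$. By claim 1 it vanishes over every system which is not free.
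\end{proof}

\begin{lemma}\label{planecurve}
The systems in $\Sigma$ which have a Darboux polynomial form a thin set.
\end{lemma}

\begin{proof}
For a polynomial $\kappa$ of degree at most $d-1$, let $I$ be the solution of $vI=\kappa$ which vanishes on $u=0$. It is holomorphic at the base point. Continuation along a loop $c$ adds to it a function $I_c(h)$, which is linear in $\kappa$. For $N\in\C$ and a power series $\ell$, the form
$$\alpha=-N\frac{dh}h+d\ell(h)+dI$$
is invariant under continuation if and only if
\begin{equation}\label{cocycle}
d\Big(-N\log\frac{b_c(h)}h+\ell(b_c(h))-\ell(h)+I_c(h)\Big)=0\qquad(c=c_0,\dots,c_d).
\end{equation}
If $vf=\kappa f$ and $\deg f=N>0$, then the curve $f=0$ meets $L$ only at points $u_i$. So $df/f$ has the form $\alpha$, and (\ref{cocycle}) has a solution with $N\neq0$.

Let $V_j$ be the space of pairs $(N,\kappa)$ for which (\ref{cocycle}) can be solved modulo $h^j$. This is a finite linear system with coefficients holomorphic on $\tilde\Sigma$. So $\dim V_j$ is constant outside a proper analytic subset. Choose a point outside all these subsets which lies over a good system. It suffices to show that some $V_j$ is zero at this point. As the $V_j$ decrease, we need only show that their intersection is zero.

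Let $(N,\kappa)$ belong to all $V_j$. The equation for $c_0$ determines $d\ell$ uniquely, order by order, so one formal series $\ell$ solves (\ref{cocycle}) exactly. In the coordinates attached to $u_0$ the series $\ell(\mu_0H)-\ell(H)$ converges. Since $|\mu_0|\neq1$, so does $\ell$. Thus $\alpha$ is a single valued closed form near $L^*$, with at most a simple pole on $L$, and $\alpha(v)=\kappa$.

Near $u_i$, with $R$ as in (\ref{local}), the closed form $\alpha-dR$ vanishes on $v$. So it equals $\beta(H)\,dH/H$ with $\beta$ holomorphic and $\beta(\mu_iH)=\beta(H)$. Hence $\beta$ is constant, and $\alpha$ is meromorphic at $u_i$. Therefore $\alpha$ is rational. Its Lie derivative along $v$ is the polynomial form $d\kappa$, so its polar curves in $\C^2$ are invariant. There are no such curves, so $\alpha$ is the differential of a polynomial. The pole on $L$ is at most simple, so this polynomial is constant. Thus $\alpha=0$ and $(N,\kappa)=0$.
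\end{proof}

\section{Proof of the main theorem}\label{proof}

Let $\Exc_\C$ be the closure of the set of systems in $\Sys_\C(m,d)$ which are not free or have a Darboux polynomial. Put $\Exc=\Exc_\C\cap\Sys(m,d)$. Both sets are closed cones.

\begin{lemma}\label{null}
If $m,d\geq2$, then $\Exc$ and $\Exc_\C$ have measure $0$.
\end{lemma}

\begin{proof}
Let $m=2$. By lemmas \ref{planefree} and \ref{planecurve}, near each point of $\Sigma$ the set $\Exc_\C$ lies in the zero set of a nonzero holomorphic function. Such a zero set has measure $0$, and so does its intersection with the real subspace. The same is true of the complement of $\Sigma$.

Let $m\geq3$. It suffices to show that a typical $P_0$ is not in $\Exc_\C$. The powers of a Darboux polynomial are solutions of (\ref{darboux}), with $A=0$, of unbounded degree. So by lemma \ref{bound} no system near $P_0$ has a Darboux polynomial.

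Suppose that $P$ is near $P_0$ and is not free. By lemma \ref{three}, $v_3$ has a first integral $R/S$ with $R,S$ coprime polynomials of weight at most $e$. Then $v_3R=\kappa R$ and $v_3S=\kappa S$ for a polynomial $\kappa$. Since $v_3$ preserves weights, $\kappa\in\C[y]$. By (\ref{matrix}) and lemma \ref{bound}, the degrees of $R$ and $S$ are at most a number $D$ which does not depend on $P$. So $P\in Z_{3,D}$ by lemma \ref{wronskian}. But $Z_{3,D}$ is closed, and by corollary \ref{transc} it does not contain $P_0$. Hence all systems close enough to $P_0$ are free.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $P\notin\Exc_\C$. Then (c) holds and $P$ is free.

(a) The polynomials $W_{0,D}$ are nonzero. If none of them vanishes at $r$, the functions $y_i(r;\cdot)$ are algebraically independent. This is the case for generic $r$.

Now assume that these functions are independent and that $p_l(r)\neq0$. Parametrize the hyperplane $y_l=r_l$ near $r$ by the other coordinates. The $k$-jet of this parametrization is a frame, and the coordinates of its trajectory under $v_k$ are the derivatives of order at most $k$ listed in (a). The Zariski closure of this trajectory is invariant and projects dominantly to $\C^m$. By (G1) it is all of $J_k$. This holds for every $k$, which proves (a).

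(b) We use a countability argument, as in \cite{katriel}. No $p_l$ is identically zero, since $v$ has no first integral. So by (a), every nonzero polynomial with rational coefficients in the derivatives $\p_r^\alpha y_i$ with $\alpha_l=0$ is a nonzero analytic function on the connected set $\Lambda(P)$. There are countably many such functions, so at a generic point $(x,r)$ none of them vanishes, for any $l$.

At such a point, freeze $x$ and a nonempty proper subset of the initial values. The germs $y_1,\dots,y_m$ are then differentially independent over $\Q$ as functions of the remaining initial values. The field of complex rational functions of these variables is differentially algebraic over $\Q$. By additivity of the differential transcendence degree \cite[Chapter II]{kolchin}, the germs are differentially independent over this field as well. This proves (b).
\end{proof}

\begin{proof}[Proof of corollary \ref{cor}]
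The systems for which all $f_{ij}$ are DA lie in $\Exc$, and a closed set of measure $0$ is nowhere dense.

Since $\Exc$ is a cone, an integer system $P$ with coefficients bounded by $H$ lies in $\Exc$ exactly when $P/H$ lies in the intersection of $\Exc$ with the cube of systems with coefficients in $[-1,1]$. This intersection is compact and has measure $0$. So it can be covered by finitely many boxes of arbitrarily small total volume, and the proportion of the points $P/H$ which it contains tends to $0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{brunella} M. Brunella, \emph{Inexistence of invariant measures for generic rational differential equations in the complex domain}, Bol. Soc. Mat. Mexicana \textbf{12} (2006), 43--49.

\bibitem{cd} G. Casale \& D. Davy, \emph{Sp\'ecialisation du groupo\"ide de Galois d'un champ de vecteurs}, arXiv:2004.09122.

\bibitem{cw} G. Casale \& J.-A. Weil, \emph{Galoisian methods for testing irreducibility of order two nonlinear differential equations}, Pacific J. Math. \textbf{297} (2018), 299--337.

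\bibitem{cp} S.C. Coutinho \& J.V. Pereira, \emph{On the density of algebraic foliations without algebraic invariant sets}, J. Reine Angew. Math. \textbf{594} (2006), 117--135.

\bibitem{fs} G. Fazoli \& P. Santana, \emph{Planar vector fields without invariant algebraic curves}, arXiv:2511.13596.

\bibitem{gh} P. Griffiths \& J. Harris, `Principles of Algebraic Geometry', Wiley (New York), 1978.

\bibitem{iy} Yu. Ilyashenko \& S. Yakovenko, `Lectures on Analytic Differential Equations', Amer. Math. Soc. (Providence), 2008.

\bibitem{jaoui} R. Jaoui, \emph{On the density of strongly minimal algebraic vector fields}, arXiv:2301.06362.

\bibitem{jouanolou} J.-P. Jouanolou, `\'Equations de Pfaff alg\'ebriques', Lecture Notes in Math. 708, Springer-Verlag (Berlin), 1979.

\bibitem{katriel} G. Katriel, \emph{Solution to Rubel's question about differentially algebraic dependence on initial values}, arXiv:math/0210472.

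\bibitem{kolchin} E.R. Kolchin, `Differential Algebra and Algebraic Groups', Academic Press (New York), 1973.

\bibitem{klpw} N. Kruff, J. Llibre, C. Pantazi \& S. Walcher, \emph{Invariant algebraic surfaces of polynomial vector fields in dimension three}, arXiv:1907.12536.

\bibitem{lns} A. Lins Neto \& M.G. Soares, \emph{Algebraic solutions of one-dimensional foliations}, J. Differential Geom. \textbf{43} (1996), 652--673.

\bibitem{malgrange} B. Malgrange, \emph{Le groupo\"ide de Galois d'un feuilletage}, Monogr. Enseign. Math. \textbf{38} (2001), 465--501.

\bibitem{mrs} J.J. Morales-Ruiz, J.-P. Ramis \& C. Sim\'o, \emph{Integrability of Hamiltonian systems and differential Galois groups of higher variational equations}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007), 845--884.

\bibitem{extactic} J.V. Pereira, \emph{Vector fields, invariant varieties and linear systems}, Ann. Inst. Fourier \textbf{51} (2001), 1385--1405.

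\bibitem{pereira} J.V. Pereira, \emph{The characteristic variety of a generic foliation}, J. Eur. Math. Soc. \textbf{14} (2012), 307--319.

\bibitem{ps} M. van der Put \& M.F. Singer, `Galois Theory of Linear Differential Equations', Springer-Verlag (Berlin), 2003.

\bibitem{rubel} L.A. Rubel, \emph{Some research problems about algebraic differential equations II}, Illinois J. Math. \textbf{36} (1992), 659--680.

\bibitem{singer} M.F. Singer, \emph{Moduli of linear differential equations on the Riemann sphere with fixed Galois groups}, Pacific J. Math. \textbf{160} (1993), 343--395.

\bibitem{siu} Y.-T. Siu, \emph{Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. \textbf{27} (1974), 53--156.

\bibitem{umemura} H. Umemura, \emph{Differential Galois theory of infinite dimension}, Nagoya Math. J. \textbf{144} (1996), 59--135.

\end{thebibliography}

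\end{document}
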